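\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Additive twists without the Ramanujan conjecture]{Additive twists of $GL_3$ Fourier coefficients without the Ramanujan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The coefficients of a fixed $GL_2$ cusp form exhibit square-root cancellation against every linear phase. Much less is known in higher rank. Let $F$ be a Hecke--Maass cusp form for $SL_3(\mz)$ with Fourier coefficients $A(m,n)$, normalized by $A(1,1)=1$, and put
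\[
S_F(N,\alpha)=\sum_{n\le N}A(1,n)e(\alpha n).
\]
Miller \cite{Miller} proved $S_F(N,\alpha)\ll_F N^{3/4+\eps}$ uniformly in $\alpha\in\mr$. This paper concerns the dependence on $F$. We write $(\alpha_1,\alpha_2,\alpha_3)$ for the Langlands parameters of $F$, and set
\[
T=\max(2,|\alpha_1|,|\alpha_2|,|\alpha_3|),\qquad \mathfrak C=\prod_j(1+|\alpha_j|).
\]
The Laplace eigenvalue satisfies $\lambda_F(\Delta)\asymp T^2\ll\mathfrak C$.

For symmetric-square lifts, Xiaoqing Li and Young \cite{LY} showed that
\begin{equation}\label{eq:main}
S_F(N,\alpha)\ll_\eps N^{3/4+\eps}\lambda_F(\Delta)^{D+\eps}
\end{equation}
with $D=1/3$, and with $D=1/4$ under the Ramanujan conjecture. They raised the problem of treating a general Maass form. For tempered $F$, Xiannan Li \cite{XL2} obtained the bound $N^{3/4+\eps}\mathfrak C^{5/12}$, and $N^{3/4+\eps}\mathfrak C^{1/4}$ under the Ramanujan conjecture. Godber \cite{Godber} considered lifts of holomorphic forms. Our main result is

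\begin{theorem}\label{thm:main}
The bound \eqref{eq:main} holds with $D=3/8$ for every Hecke--Maass cusp form for $SL_3(\mz)$, and with $D=1/4$ for every symmetric-square lift. It is uniform in $\alpha$, and no form of the Ramanujan conjecture is assumed.
\end{theorem}

Thus the conditional theorem of \cite{LY} is true unconditionally. So is the conditional theorem of \cite{XL2} in the typical case that all $|\alpha_j|\asymp T$, since then $\lambda_F(\Delta)^{3/8}\asymp\mathfrak C^{1/4}$. For every $F$, the exponent $5/12$ is replaced by at most $3/8$.

Amplification gives a further gain for general forms.

\begin{theorem}\label{thm:amp}
For every $F$, every $\alpha\in\mr$ and every $1\le L\le T$,
\begin{equation}\label{eq:amp}
|S_F(N,\alpha)|^2\sum_{L<p\le 2L}|A(1,p)|^2\ll_\eps (NT)^{3/2+\eps}L^{1/2},
\end{equation}
where $p$ runs over primes.
\end{theorem}

If the sum over primes has its expected size $T^{1-o(1)}$ when $L=T$, then \eqref{eq:main} holds with $D=1/4$, whether or not $F$ is self-dual. For typical $F$ this is $N^{3/4+\eps}\mathfrak C^{1/6+\eps}$. That lower bound is not known, and Theorem \ref{thm:main} does not use it.

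One might hope that the dependence on $F$ is only an artifact of the method, and that $S_F(N,\alpha)\ll N^{1/2}(NT)^\eps$. This is false. We say that $w$ is a \emph{weight at scale $N$} if it is smooth, supported in $[N,2N]$, and satisfies $w^{(j)}\ll_j N^{-j}$ for all $j\ge0$. For such $w$ write
\[
S(\alpha,w)=\sum_{n\ge1}A(1,n)e(\alpha n)w(n).
\]

\begin{theorem}\label{thm:res}
Let $F$ be a symmetric-square lift, with Langlands parameters $(iT,0,-iT)$, and let $\xi=(2\pi/T)^2$. If $w$ is a weight at scale $N$ and $T^2\le N\le T^{8/3}$, then
\begin{equation}\label{eq:res}
S(\xi,w)=\frac{2\pi}{T}\int_0^\infty w(y)\,dy+O\Big(T^\eps\Big(\frac{T^3}{N}+\frac{N^4}{T^9}\Big)\Big).
\end{equation}
Consequently, if $a\ge0$ and $S_F(N,\alpha)\ll N^{a}\lambda_F(\Delta)^{D}$ for all symmetric-square lifts and all $N,\alpha$, then $8a+6D\ge5$.
\end{theorem}

In particular, a uniform square-root bound must have $D\ge1/6$, and a bound independent of $F$ must have $a\ge5/8$. A large gap remains between these lower bounds and Theorem \ref{thm:main}, and we do not improve Miller's exponent $3/4$. Li and Young observed heuristically that their estimate for the Voronoi transform is sharp in this range; \eqref{eq:res} shows the effect on the sum itself. For resonances of a fixed form, see \cite{EJV,RY}.

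Theorems \ref{thm:main} and \ref{thm:amp} are deduced in Section \ref{sec:unsmooth} from their smooth versions.

\begin{theorem}\label{thm:smooth}
Theorems \ref{thm:main} and \ref{thm:amp} hold with $S(\alpha,w)$ in place of $S_F(N,\alpha)$, for any weight $w$ at scale $N\ge1/2$.
\end{theorem}

For general $F$ we replace pointwise estimates for the Voronoi transform by Plancherel's theorem. This leads to a large values inequality of Hal\'asz--Montgomery type \cite{Montgomery}, uniform in $F$. Following Voronoi summation by Cauchy's inequality and Poisson summation is familiar from Munshi \cite{Munshi}, and was combined with duality in \cite{DLY}. The amplifier follows \cite{DFI,IS}; see also \cite{KLMS} for twisted sums on $GL_3$. For symmetric-square lifts we keep the transform estimate of \cite{LY}. The Ramanujan conjecture entered there through sums of $|A(1,n)|$ over short intervals, which we control by a nonnegative majorant, in the manner of Landau.

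Implied constants may depend on $\eps$ and on the constants in the derivative bounds for the weights, but never on $F$ or $\alpha$. The value of $\eps$ may change from line to line.

\section{Prerequisites on $GL_3$ Maass forms}
We refer to \cite{Goldfeld} for the basic theory. We have $A(n,m)=\overline{A(m,n)}$, and the Hecke relations give
\begin{align}
A(n,d)&=\sum_{e\mid(n,d)}\mu(e)A(n/e,1)A(1,d/e),\label{eq:hecke1}\\
A(1,p)A(1,n)&=A(1,pn)+A(p,1)A(1,n/p)-A(1,n/p^2),\label{eq:hecke2}
\end{align}
where terms with non-integral arguments vanish. The parameters $\alpha_j$ have sum zero, and by unitarity the multisets $\{\alpha_j\}$ and $\{-\overline{\alpha_j}\}$ coincide. By \cite{LRS}, $|\Re\alpha_j|\le2/5$ and $A(1,n)\ll n^{1/2}$. The convexity bound for the Rankin--Selberg $L$-function \cite{Brumley,XL1} gives, for $x\ge1$,
\begin{equation}\label{eq:RS}
\sum_{d^2n\le x}\frac{|A(n,d)|^2}{d^2n}\ll (xT)^\eps .
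\end{equation}
In particular,
\begin{equation}\label{eq:trivial}
S(\alpha,w)\ll N(NT)^\eps,\qquad \sum_{L<p\le2L}|A(1,p)|^2\ll L(LT)^\eps .
\end{equation}

For $\psi$ smooth and compactly supported in $(0,\infty)$, let $\widetilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy$. For $k=0,1$ put
\[
G_k(s)=\prod_{j=1}^3\frac{\Gamma\big(\frac{1+s+\alpha_j+k}{2}\big)}{\Gamma\big(\frac{-s-\alpha_j+k}{2}\big)},\qquad
\gamma_\pm(s)=\frac{G_0(s)\mp iG_1(s)}{2\pi^{3s+3/2}},
\]
and for any $\sigma\ge-1/2$ define
\begin{equation}\label{eq:Psi}
\Psi_\pm(x)=\frac1{2\pi i}\int_{(\sigma)}x^{-s}\gamma_\pm(s)\widetilde\psi(-s)\,ds .
\end{equation}

\begin{theorem}[Miller--Schmid \cite{MS}]\label{thm:voronoi}
Let $c\ge1$ and $a\overline a\equiv1\pmod c$. Then
\[
\sum_{n\ge1}A(1,n)e\Big(\frac{an}{c}\Big)\psi(n)
=c\sum_\pm\sum_{d\mid c}\sum_{n\ge1}\frac{A(n,d)}{dn}S(\overline a,\pm n;c/d)\,\Psi_\pm\Big(\frac{d^2n}{c^3}\Big),
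\]
where $S(\cdot,\cdot;\cdot)$ is the Kloosterman sum.
\end{theorem}

Suppose now that $F$ is the symmetric-square lift \cite{GJ} of a Hecke--Maass cusp form for $SL_2(\mz)$, with Hecke eigenvalues $\lambda(n)\in\mr$ and spectral parameter $t_j$. The Langlands parameters of $F$ are $(iT,0,-iT)$ with $T=2t_j$. The entire function $L(s,F)=\sum A(1,n)n^{-s}$ satisfies
\begin{gather}
\sum_{n\ge1}\frac{\lambda(n)^2}{n^s}=\frac{\zeta(s)L(s,F)}{\zeta(2s)},\label{eq:square}\\
L(s,F)=\chi(s)\chi(s+iT)\chi(s-iT)L(1-s,F),\label{eq:FE}
\end{gather}
where $\chi(s)=\pi^{s-1/2}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$. From \eqref{eq:RS}, \eqref{eq:FE} and the Phragm\'en--Lindel\"of principle we have the convexity bound
\begin{equation}\label{eq:convexity}
L(\sigma+it,F)\ll\big((T+|t|)^2(1+|t|)\big)^{\max(0,\frac{1-\sigma}2)+\eps}\qquad(\sigma\ge0).
\end{equation}
Our substitute for the Ramanujan conjecture is the following lemma, proved in Section \ref{sec:short}.

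\begin{lemma}\label{lem:short}
Let $F$ be a symmetric-square lift. For $x\ge1/2$ and $4\le U\le T$,
\[
\sum_{|n-x|\le x/U}|A(1,n)|\ll (xT)^\eps\Big(\frac xU+x^{1/2}T^{1/2}U^{1/4}\Big).
\]
\end{lemma}

\section{Bounds on $\Psi_\pm(x)$}
For general $F$ we need only the effective support and the mean square of the transform. We say that $\psi$ has \emph{type $(M,R)$} if it is smooth, supported in $[M,4M]$, and satisfies $\psi^{(j)}\ll_j(R/M)^j$ for all $j\geq 0$.

\begin{lemma}\label{lem:transform}
Let $M\ge1$, $R\ge T$ and $Z\ge MR$, and fix $\eps>0$. For $\psi$ smooth and compactly supported in $(0,\infty)$, define
\[
g_\pm(x;\psi)=\frac1{2\pi}\int_{|t|\le RZ^\eps}x^{-it}\gamma_\pm(-\tfrac12+it)\,\widetilde\psi(\tfrac12-it)\,dt .
\]
Then $g_\pm$ is linear in $\psi$, and
\begin{equation}\label{eq:plancherel}
\int_0^\infty|g_\pm(x;\psi)|^2\frac{dx}x\le\int_0^\infty|\psi(y)|^2dy .
\end{equation}
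If $\psi$ has type $(M,R)$, then for every fixed $B\ge1$ and $j\ge0$,
\begin{gather}
\Psi_\pm(x)\ll R^{5/2}\Big(\frac{R^3}{xM}\Big)^{B},\label{eq:decay}\\
x^{-1/2}\Psi_\pm(x)=g_\pm(x;\psi)+O(Z^{-B}),\qquad
x^jg_\pm^{(j)}(x;\psi)\ll Z(RZ^\eps)^j.\label{eq:g}
\end{gather}
\end{lemma}

\begin{proof}
On $\Re s=-1/2$, unitarity shows that the denominator of $G_k(s)$ is the complex conjugate of its numerator. Hence $|\gamma_\pm|\le1$ on this line, and \eqref{eq:plancherel} follows from Plancherel's theorem for the Mellin transform.

If $\psi$ has type $(M,R)$, integration by parts gives
\[
\widetilde\psi(-\sigma-it)\ll_{\sigma,j}M^{-\sigma}(1+|t|/R)^{-j}.
\]
Taking $\sigma=-1/2$ gives \eqref{eq:g}. By Stirling's formula, $\gamma_\pm(B+it)\ll(T+|t|)^{3B+3/2}$. Taking $\sigma=B$ in \eqref{eq:Psi} therefore gives \eqref{eq:decay}.
\end{proof}

For symmetric-square lifts the transform is concentrated in a short interval, and we use the following pointwise estimate.

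\begin{lemma}[Li--Young {\cite[Lemma 6.1]{LY}}]\label{lem:LY}
Let $F$ be a symmetric-square lift. Let $\psi(y)=e^{i\theta y}w(y)$, where $|\theta|\le2\pi$ and $w$ is a weight at scale $N\ge1$, and put $\rho=|\theta|N$. Then
\[
\Psi_\pm(x)\ll (NT)^\eps(T+\rho^{3/2})\Big(1+\frac{xN}{(NT)^\eps(T+\rho)^3}\Big)^{-1}+\mathcal E(x).
\]
Here $\mathcal E(x)=0$ unless $1\le\rho\le T$ and $x\ll x_0:=|\theta|T^2/(2\pi)^3$, in which case
\[
\mathcal E(x)=\frac{T(\rho U)^{1/2}}{1+U|x/x_0-1|},\qquad U=\min(\rho,\,T^2/\rho^2).
\]
\end{lemma}

We have merged the cases of the cited lemma, whose parameter $\Delta$ is $N|x-x_0|$. For $\rho\le T^{2/3}$ its secondary term is $\rho T\min(1,T^2/\Delta)$. For $\rho\ge T^{2/3}$ that term is $O(T^2\rho^{-1/2}\min(1,\rho^3/\Delta))$. Both expressions are $\asymp\mathcal E(x)$.

\section{A large values inequality}
In this section $F$ is arbitrary.

\begin{proposition}\label{prop:LV}
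Let $C,M,\Lambda\ge1$ and $R\ge T$. Let $\mathcal C$ be a set of at most $J$ integers in $[C,2C]$. For each $c\in\mathcal C$, let $I_c$ be an index set of size at most $M$, these sets being disjoint. For each $i\in I_c$, let $a_i$ be coprime to $c$ and let $\psi_i$ have type $(M,R)$. Suppose that for each $c$ and all complex numbers $z_i$,
\begin{equation}\label{eq:bessel}
\int_0^\infty\Big|\sum_{i\in I_c}z_i\psi_i(y)\Big|^2dy\le\Lambda M\sum_{i\in I_c}|z_i|^2 .
\end{equation}
Then
\[
\sum_{c\in\mathcal C}\sum_{i\in I_c}\Big|\sum_{n}A(1,n)e\Big(\frac{a_in}c\Big)\psi_i(n)\Big|^2
\ll (CRM)^\eps\Lambda\big(C^3R^3+JCRM\big).
\]
\end{proposition}

\begin{proof}
Put $Z=CRM$ and $Y=Z^\eps C^3R^3/M$. By duality it suffices to prove the stated bound for $|\Sigma|^2$, where
\[
\Sigma=\sum_{c\in\mathcal C}\sum_{i\in I_c}z_i\sum_nA(1,n)e\Big(\frac{a_in}c\Big)\psi_i(n),\qquad \sum_{c}\sum_{i\in I_c}|z_i|^2=1 .
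\]
Write $z(c)=(\sum_{i\in I_c}|z_i|^2)^{1/2}$.

Apply Theorem \ref{thm:voronoi}. By \eqref{eq:decay} the terms with $d^2n>Y$ are negligible, and in the other terms we use \eqref{eq:g}. Opening the Kloosterman sums gives
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_\pm\sum_{d^2n\le Y}\frac{A(n,d)}{\sqrt n}B_d^\pm(n)+O(Z^{-10}),
\end{equation}
where
\begin{align*}
B_d^\pm(n)&=\sum_{\substack{c\in\mathcal C\\ d\mid c}}\ \sideset{}{^*}\sum_{x\bmod c/d}e\Big(\pm\frac{nx}{c/d}\Big)f_{c,x}(n),\\
f_{c,x}(y)&=\frac1{\sqrt c}\sum_{i\in I_c}z_i\,e\Big(\frac{\overline{a_i}\,\overline x}{c/d}\Big)g_\pm\Big(\frac{d^2y}{c^3};\psi_i\Big).
\end{align*}
We suppress the dependence of $f_{c,x}$ on $d$ and on the sign. By \eqref{eq:plancherel} and \eqref{eq:bessel}, for each individual $x$ we have
\begin{equation}\label{eq:flat}
\int_0^\infty|f_{c,x}(y)|^2\frac{dy}y\le\frac{\Lambda M}{C}z(c)^2 .
\end{equation}

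Fix $d$ and $1\le H\le Y/d^2$. Let $V\ge0$ be a fixed smooth function supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Write $u=c/d$ and $u'=c'/d$. Poisson summation gives
\[
\sum_nV\Big(\frac nH\Big)|B_d^\pm(n)|^2
=\sum_{c,c'}\sum_{x,x'}\sum_{k\in\mz}\int V\Big(\frac yH\Big)f_{c,x}(y)\overline{f_{c',x'}(y)}\,e(\pm\nu y)\,dy,
\]
where $\nu=x/u-x'/u'-k$. By \eqref{eq:g} and repeated integration by parts, the terms with $|\nu|>\delta:=RZ^{2\eps}/H$ are negligible in total. By Cauchy's inequality and \eqref{eq:flat}, each remaining integral is $O(H\Lambda Mz(c)z(c')/C)$.

We count the triples $(x,x',k)$ for given $c,c'$. The number $\nu$ lies in $[u,u']^{-1}\mz$, and each value comes from at most $(u,u')$ triples. Hence at most $2\delta uu'$ triples have $0<|\nu|\le\delta$. Since the fractions are reduced, $\nu=0$ forces $c=c'$ and $x=x'$, which leaves at most $u$ triples. Using $(\sum_{d\mid c}z(c))^2\le J\sum_{d\mid c}z(c)^2$, we obtain, apart from a negligible error,
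\begin{align*}
\sum_{H\le n\le2H}|B_d^\pm(n)|^2
&\ll\frac{H\Lambda M}{C}\Big(\frac Cd+\frac{J\delta C^2}{d^2}\Big)\sum_{\substack{c\in\mathcal C\\ d\mid c}}z(c)^2\\
&\ll Z^{2\eps}\frac{\Lambda M}{d^2}(Y+JCR)\sum_{\substack{c\in\mathcal C\\ d\mid c}}z(c)^2 .
\end{align*}
Summing over dyadic $H$ and over $d$, and using the divisor bound for $c$, we get
\[
\sum_{d^2n\le Y}d^2|B_d^\pm(n)|^2\ll Z^{3\eps}\Lambda M(Y+JCR).
\]
The proposition follows from \eqref{eq:Sigma}, Cauchy's inequality and \eqref{eq:RS}.
\end{proof}

Taking a single sum, with $M=N$ and $R=T+N|\eta|$, gives

\begin{corollary}\label{cor:single}
Let $w$ be a weight at scale $N\ge1$. Suppose that $\alpha=a/c+\eta$ with $(a,c)=1$, and put $K=c(T+N|\eta|)$. Then
\[
|S(\alpha,w)|^2\ll (KN)^\eps(K^3+KN).
\]
\end{corollary}

\section{Bounding $S(\alpha,w)$}
Here we prove Theorem \ref{thm:smooth}.

\subsection{A general bound}
We claim that for every $F$,
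\begin{equation}\label{eq:general}
S(\alpha,w)\ll (NT)^{3/4+\eps},
\end{equation}
which is the assertion with $D=3/8$. For $N\le T$ it follows from \eqref{eq:trivial}. For $N>T$, let $Q=(N/T)^{1/2}$. By Dirichlet's theorem, $\alpha=a/c+\eta$ with $(a,c)=1$, $c\le Q$ and $|\eta|\le1/(cQ)$. Then $K\le2(NT)^{1/2}$, and Corollary \ref{cor:single} gives \eqref{eq:general}.

\subsection{Amplification}
We next prove the smooth version of \eqref{eq:amp}. By \eqref{eq:trivial} we may assume that $N\ge100T^2$. Let $L<p\le2L$. We sum \eqref{eq:hecke2} against $e(\alpha n)w(n)$ and detect divisibility by $p$ with additive characters. This gives
\begin{equation}\label{eq:identity}
A(1,p)S(\alpha,w)=\frac1p\sum_{b=0}^{p-1}S_{p,b}+A(p,1)S(p\alpha,w(p\,\cdot))-S(p^2\alpha,w(p^2\cdot)),
\end{equation}
where
\[
S_{p,b}=\sum_mA(1,m)\,e\Big(\frac{(\alpha+b)m}{p}\Big)w\Big(\frac mp\Big).
\]
We take the squared modulus of \eqref{eq:identity} and sum over $p$. By \eqref{eq:general} and \eqref{eq:trivial}, the last two terms contribute $O((NT)^{3/2+\eps}L^{-1/2})$. It remains to treat the first term.

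Put $M=NL$ and $Q=(M/T)^{1/2}$, so that $Q\ge10L$. For each pair $(p,b)$, choose a reduced fraction $a/c$ with
\[
c\le Q,\qquad \Big|\frac{\alpha+b}p-\frac ac\Big|\le\frac1{cQ}.
\]
Let $h=ap-bc$. Then $|c\alpha-h|\le p/Q\le1/5$, so $h$ is the integer nearest to $c\alpha$. In particular, $h$ and $\eta_c:=\alpha-h/c$ are determined by $c$. We also have $(h,c)=(p,c)$.

Suppose first that $p\mid c$ for some pair. Then $h/c$ has reduced denominator $c_0=c/p\le Q/L$, and $c_0|\eta_c|\le1/Q$. Corollary \ref{cor:single} applies to $S(\alpha,w)$ with
\[
K\le QT/L+N/Q=2(NT/L)^{1/2}.
\]
Since $L\le T$, it gives $|S(\alpha,w)|^2\ll(NT)^{3/2+\eps}L^{-3/2}$. Together with \eqref{eq:trivial}, this proves \eqref{eq:amp}.

We may therefore assume that $p\nmid c$ for every pair. Then $h/c$ is reduced, and $b$ is determined by $c$ and $p$, because $bc\equiv-h\pmod p$. Moreover
\[
S_{p,b}=\sum_mA(1,m)e\Big(\frac{am}c\Big)\psi_{c,p}(m),\qquad
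\psi_{c,p}(y)=w\Big(\frac yp\Big)e\Big(\frac{\eta_cy}p\Big).
\]
Divide the pairs $(p,b)$ into $O(\log^2N)$ classes according to the conditions
\[
C\le c<2C,\qquad P\le1+N|\eta_c|<2P,
\]
where $C$ and $P$ are powers of $2$. Fix a nonempty class $\mathcal X$. We have $CP\le Q+2M/Q\le3QT$. The functions $\psi_{c,p}$ have type $(M,R)$ with $R=\max(2P,T)$, and
\begin{equation}\label{eq:CR}
CR\le6QT .
\end{equation}

Let $J$ be the number of moduli occurring in $\mathcal X$. The corresponding fractions $h/c$ are $(2C)^{-2}$-separated and lie within $2P/N$ of $\alpha$. Since $C\le Q$ and $CP\le3QT$, we have
\begin{equation}\label{eq:J}
J\ll1+C^2P/N\ll1+L\min(1,P/T)\ll L .
\end{equation}
For fixed $c$, the functions belonging to different primes are nearly orthogonal. Indeed, integrating by parts twice and using $|p-p'|\le L$ gives
\[
\int\psi_{c,p}(y)\overline{\psi_{c,p'}(y)}\,dy\ll M\Big(1+M|\eta_c|\,\Big|\frac1p-\frac1{p'}\Big|\Big)^{-2}
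\ll M\Big(1+\frac{P|p-p'|}L\Big)^{-2}.
\]
By Schur's test, \eqref{eq:bessel} holds with $\Lambda\ll1+L/P$. Since $L\le T$, \eqref{eq:J} gives
\begin{equation}\label{eq:JLambda}
J\Lambda\ll1+L/P+L+L^2/T\ll L .
\end{equation}

Proposition \ref{prop:LV}, with \eqref{eq:CR} and \eqref{eq:J}, now shows that
\[
\sum_{(p,b)\in\mathcal X}|S_{p,b}|^2\ll N^\eps\Lambda(Q^3T^3+LQTM)\ll N^\eps\Lambda(MT)^{3/2}.
\]
Each $p$ occurs in $\mathcal X$ with at most $J$ values of $b$. By Cauchy's inequality and \eqref{eq:JLambda},
\[
\sum_{L<p\le2L}\Big|\frac1p\sum_{b:\,(p,b)\in\mathcal X}S_{p,b}\Big|^2
\ll N^\eps\frac{J\Lambda}{L^2}(MT)^{3/2}\ll (NT)^{3/2+\eps}L^{1/2}.
\]
Summing over the classes completes the proof.

\subsection{Symmetric-square lifts}
Finally, let $F$ be a symmetric-square lift. We must show that
\begin{equation}\label{eq:symgoal}
S(\alpha,w)\ll (NT)^\eps N^{3/4}T^{1/2}.
\end{equation}
By \eqref{eq:trivial} we may assume that $N\ge T^2$. As in \cite{LY}, take $Q=N^{1/2}T^{-1/3}$, and write $\alpha=a/q+\theta/(2\pi)$ with $(a,q)=1$, $q\le Q$ and $|\theta|\le2\pi/(qQ)$. With $\rho=|\theta|N$ we have
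\begin{equation}\label{eq:choice}
q^{3/2}(T+\rho^{3/2})\ll N^{3/4}T^{1/2}.
\end{equation}

Apply Theorem \ref{thm:voronoi} with $\psi(y)=e^{i\theta y}w(y)$, followed by Weil's bound, \eqref{eq:hecke1} and $A(1,d/e)\ll(d/e)^{1/2}$. This gives
\[
S(\alpha,w)\ll q^{3/2+\eps}\sum_\pm\sum_{d\mid q}\sum_{e\mid d}\frac1{de^{3/2}}\sum_{n\ge1}\frac{|A(1,n)|}n\Big|\Psi_\pm\Big(\frac{ed^2n}{q^3}\Big)\Big| .
\]
We retain the decay in $k=ed^2$, which is needed below:
\begin{equation}\label{eq:weil}
S(\alpha,w)\ll q^{3/2+\eps}\max_{\pm}\max_{1\le k\le q^3}\frac1{\sqrt k}\sum_{n\ge1}\frac{|A(1,n)|}n\Big|\Psi_\pm\Big(\frac{kn}{q^3}\Big)\Big| .
\end{equation}
Now insert Lemma \ref{lem:LY}. Its first term is acceptable, by \eqref{eq:RS} and \eqref{eq:choice}.

For the term $\mathcal E$ we may assume that $1\le\rho\le T$, so that $1\le U\le T^{2/3}$. Put
\[
n_0=\frac{q^3x_0}k=\frac{q^3\rho T^2}{(2\pi)^3kN}.
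\]
We claim that
\begin{equation}\label{eq:window}
\sum_{n\ll n_0}\frac{|A(1,n)|}{n(1+U|n/n_0-1|)}\ll (NT)^\eps\Big(\frac1U+\frac{T^{1/2}U^{1/4}}{n_0^{1/2}}\Big).
\end{equation}
By \eqref{eq:RS}, the terms with $|n/n_0-1|>1/8$ contribute $O((NT)^\eps/U)$, and so does the whole sum if $U<4$. Any remaining terms have $n_0\ge1/2$. We split them dyadically, with $|n/n_0-1|\le1/V$ and $V=2^{-j}U\ge4$. By Lemma \ref{lem:short}, the piece belonging to $V$ is
\[
\ll (NT)^\eps\,\frac VU\Big(\frac1V+\frac{T^{1/2}V^{1/4}}{n_0^{1/2}}\Big).
\]
Summing over $V$ proves \eqref{eq:window}.

Hence the contribution of $\mathcal E$ to \eqref{eq:weil} is at most $(NT)^\eps$ times
\[
q^{3/2}T\Big(\frac\rho U\Big)^{1/2}+\frac{q^{3/2}T\rho^{1/2}}{(kn_0)^{1/2}}\,T^{1/2}U^{3/4}
\ll q^{3/2}(T+\rho^{3/2})+N^{1/2}T .
\]
Since $N\ge T^2$, we have $N^{1/2}T\le N^{3/4}T^{1/2}$. With \eqref{eq:choice} this proves \eqref{eq:symgoal}, and hence Theorem \ref{thm:smooth}.

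\section{Hecke eigenvalues in short intervals}\label{sec:short}
Here we prove Lemma \ref{lem:short}. Define $b(n)$ by $\sum b(n)n^{-s}=\zeta(s)^2L(s,F)$. By \eqref{eq:square},
\[
L(s,F)=\frac{\zeta(2s)}{\zeta(s)}\sum_n\frac{\lambda(n)^2}{n^s},\qquad
\sum_n\frac{b(n)}{n^s}=\zeta(s)\zeta(2s)\sum_n\frac{\lambda(n)^2}{n^s}.
\]
The coefficients of $\zeta(2s)/\zeta(s)$ are $\pm1$, and those of $\zeta(s)\zeta(2s)$ are at least $1$. Since $\lambda(n)^2\ge0$, it follows that $|A(1,n)|\le b(n)$ for every $n$.

Choose a smooth function $\phi\ge0$ which equals $1$ for $|y-x|\le x/U$, vanishes for $|y-x|\ge2x/U$, and satisfies $\phi^{(j)}\ll_j(U/x)^j$. For bounded $\sigma$,
\[
\widetilde\phi(\sigma+it)\ll\frac{x^\sigma}U\Big(1+\frac{|t|}U\Big)^{-10}.
\]
The sum in the lemma is at most
\[
\sum_nb(n)\phi(n)=\frac1{2\pi i}\int_{(2)}\zeta(s)^2L(s,F)\widetilde\phi(s)\,ds .
\]
Move the contour to $\Re s=1/2$. Using \eqref{eq:convexity} on a circle of radius $\eps$ about $1$, we see that the residue is $O((xT)^\eps x/U)$. On the new line we use \eqref{eq:convexity} and the classical bound $\int_{-H}^H|\zeta(1/2+it)|^2dt\ll H^{1+\eps}$. As $U\le T$, the integral is $O(x^{1/2}T^{1/2+\eps}U^{1/4})$. This proves the lemma.

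\section{A resonance}
Here we prove Theorem \ref{thm:res}. The idea is that, for $|s|$ small compared with $T^{2/3}$, \eqref{eq:FE} is essentially a functional equation of degree one and conductor $(T/2\pi)^2$.

Let $X(s)=\chi(s+iT)\chi(s-iT)$, so that $X(1/2)=1$. For $|u|\le T/4$, Stirling's formula gives
\[
\frac{\Gamma'}\Gamma\Big(u+\frac{iT}2\Big)+\frac{\Gamma'}\Gamma\Big(u-\frac{iT}2\Big)=2\log\frac T2+O\Big(\frac{(1+|u|)^2}{T^2}\Big).
\]
We apply this with $u=s/2$ and $u=(1-s)/2$. For $|s|\le T^{2/3}$ it shows that
\[
\frac{X'}{X}(s)=-2\log\frac T{2\pi}+O\Big(\frac{(1+|s|)^2}{T^2}\Big).
\]
Integrating from $1/2$, we obtain on the line $\Re s=-\eps$ the estimate
\begin{equation}\label{eq:X}
X(s)=\frac T{2\pi}\,\xi^s+O\big(T^{-1+2\eps}(1+|s|)^3\big)
\end{equation}
for $|s|\le T^{2/3}$. It also holds on the rest of the line, because there $X(s)\ll(T+|s|)^{1+2\eps}$ and the error term dominates.

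Let $\psi(y)=e(\xi y)w(y)$ and $R=\xi N\ge1$. By Mellin inversion and \eqref{eq:FE},
\[
S(\xi,w)=\frac1{2\pi i}\int_{(-\eps)}\widetilde\psi(s)\chi(s)X(s)L(1-s,F)\,ds .
\]
On this line $\chi(s)\ll(1+|s|)^{1/2+\eps}$, and $L(1-s,F)\ll T^\eps$ by \eqref{eq:RS}. Since $(y\frac d{dy})^j\psi\ll_jR^j$, Plancherel's theorem gives
\[
\int_{\mr}|\widetilde\psi(-\eps+it)|^2(1+|t|/R)^{10}dt\ll1 .
\]
By Cauchy's inequality, the error term in \eqref{eq:X} therefore contributes
\[
\ll T^{-1+3\eps}\int_{\mr}|\widetilde\psi(-\eps+it)|(1+|t|)^{7/2+\eps}dt\ll T^{-1+3\eps}R^{4+\eps}\ll T^{4\eps}\frac{N^4}{T^9}.
\]

For the main term we expand $L(1-s,F)$ into its absolutely convergent Dirichlet series. We then use the Mellin form of the cosine transform,
\[
\frac1{2\pi i}\int_{(-\eps)}\widetilde\psi(s)\chi(s)u^{s-1}ds=2\int_0^\infty\psi(y)\cos(2\pi uy)\,dy\qquad(u>0).
\]
As $T\xi/(2\pi)=2\pi/T$, the main term equals
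\[
\frac{2\pi}T\sum_{n\ge1}A(1,n)\int_0^\infty w(y)\big(e((1-n)\xi y)+e((1+n)\xi y)\big)\,dy .
\]
The first exponential with $n=1$ gives $\frac{2\pi}T\int w$. Every other integral is $O(N(nR)^{-2})$, by two integrations by parts. Their total contribution is $O(N/(TR^2))=O(T^3/N)$. This proves \eqref{eq:res}.

For the last assertion of the theorem, fix a small $\delta>0$ and take $N=T^{8/3-\delta}$. Let $w(y)=w_0(y/N)$, where $w_0\ge0$ is a fixed nonzero smooth function supported in $[1,2]$. For large $T$, \eqref{eq:res} gives $|S(\xi,w)|\gg T^{5/3-\delta}$. By partial summation there is some $N'\in[N,2N]$ with
\[
|S_F(N',\xi)|\gg T^{5/3-\delta}.
\]
There are lifts with $T$ arbitrarily large, so the assumed bound forces $8a/3+2D\ge5/3-\delta$. Letting $\delta\to0$ completes the proof.

\section{Unsmoothing}\label{sec:unsmooth}
As in \cite[Section 9]{LY}, uniformity in $\alpha$ allows us to remove the weight at a logarithmic cost. Take a smooth partition of unity $1=\sum_{j\ge-1}w_j$ on $[1,\infty)$, where $w_j$ is a weight at scale $2^{j/2}$, with uniform derivative bounds. By orthogonality,
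\[
S_F(N,\alpha)=\sum_{\substack{j\ge-1\\2^{j/2}\le N}}\int_0^1S(\alpha+t,w_j)\sum_{m\le N}e(-mt)\,dt .
\]
There are $O(\log2N)$ values of $j$, and $\int_0^1|\sum_{m\le N}e(-mt)|\,dt\ll\log2N$. The bounds of Theorem \ref{thm:smooth} are uniform in the frequency and increase with the scale. Theorems \ref{thm:main} and \ref{thm:amp} follow.

\end{document}
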